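\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathsf W}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\gt}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
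\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

\title{Bulk-Edge Correspondence and Complete Classification\\ for Interacting Two-Dimensional Floquet Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodic drive of interacting spins or fermions in dimension two may act trivially in the bulk after each period and still move quantum information along an edge. We prove that the index of this edge evolution is a complete invariant of the bulk: two such drives can be deformed into one another if and only if their indices agree, and every value occurs. The Hamiltonians are quasi-local, need not be translation invariant or weakly interacting, and may have a finite on-site symmetry $G$. For spins the phases are labelled by a rational number and a class in $H^2(G,U(1))$. For electrons without symmetry they are labelled by one integer, so that interactions neither merge free phases nor create new ones. Without symmetry the classification extends to many-body localized drives.
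\end{abstract}

\section{Introduction}

A driven lattice system can be topologically non-trivial even though its bulk returns to the initial state after every period. The phenomenon was found by Rudner \textit{et al.}\ \cite{RLBL} for independent electrons, and in that setting it is well understood. Graf and Tauber \cite{GT} defined a bulk and an edge index without translation invariance and proved that they are equal. See also \cite{SS}, and \cite{ST} for strong disorder.

These indices are traces over the one-particle space and lose their meaning when particles interact. It was proposed in \cite{Po,HR,FPPV} to label an interacting drive by the index of Gross, Nesme, Vogts and Werner \cite{GNVW} of its edge evolution. With a finite symmetry $G$ one expects in addition a class in $H^2(G,U(1))$, which records the one-dimensional phase pumped to the edge \cite{EN,PM,RH}. The one-dimensional index theory was extended to evolutions with tails by Ranard, Walter and Witteveen \cite{RWW}, and to fermions and symmetries by Bols \cite{Bols}. Zhang and Levin \cite{ZL} found bulk formulas for the chiral index and showed that drives which can be deformed into one another have equivalent edges.

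To read these results as a classification of bulk phases one needs the converse. Two drives with equivalent edges could a priori still lie in different phases. The converse is closely related to the conjecture of Long and Else \cite{LE} that loops of quantum cellular automata correspond to automata in one dimension less. Versions of that conjecture are known for strictly local automata, with spaces built from algebraic $K$-theory or from blends \cite{JY,Lud,TLE,CGT}. They do not address continuous deformations of Hamiltonians, whose evolutions have tails.

In this paper we prove the converse in dimension two. Our main result, Thm.\,\ref{thm:main}, states that the edge index is an isomorphism from the group of homotopy classes of periodic evolutions onto an explicit abelian group. To our knowledge this is the first proof of completeness for interacting Hamiltonian drives. No ancillas are added during the deformation. For independent electrons the index reduces to that of \cite{GT}, which is therefore stable under interactions of any strength. We also treat many-body localized drives, where the chiral index stays constant even if the local integrals of motion jump.

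The edge index itself is not new: our construction adapts \cite{GNVW,RWW,Bols} to an evolution that is only confined near an edge. What is new is the contraction of a drive with trivial index. We cut the drive into drives on strips, then into drives on rectangles, by an inclusion-exclusion formula modelled on \cite{HHKL}. Each cut leaves a small error, which a Newton iteration removes exactly. The remaining obstructions lie in finite groups and can be moved to infinity.

Sect.\,\ref{sec:setting} describes the setting and Sect.\,\ref{sec:results} states the results. Sect.\,\ref{sec:prop} studies propagators. The proofs are in Sect.\,\ref{sec:proofs}, with some algebra postponed to App.\,\ref{app}.

\section{Interacting Floquet systems}\label{sec:setting}

\subsection{Observables and symmetry}

Fix a finite group $G$, a central element $f\in G$ with $f^2=1$, and $n\ge1$. Each site of $\Z^2$ carries the space
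\[
\hh=\ell^2(G)\otimes\mathbb C^n,\qquad m=\dim\hh\ge2,
\]
with the left regular representation $U$. The operator $U(f)$ is the fermion parity, and $f=1$ means that there are no fermions. Trivial $G$ describes spins of dimension $n$. The choice $G=\{1,f\}$, $f\ne1$, $n=2^{N-1}$ describes $N$ electron modes per site. Any finite-dimensional representation of $G$ takes the above form after tensoring with $\ell^2(G)$.

A \textit{$G$-algebra} is a $C^*$-algebra with an action of $G$, graded by $f$. We write $\gt$ for the graded tensor product and $[\cdot,\cdot]$ for the graded commutator. For finite $X\subset\Z^2$ let $\A_X$ be the graded tensor product of copies $\A_x$ of $\End\hh$, $x\in X$. The group acts on it by conjugation with $U_X(g)=\prod_{x\in X}U_x(g)$. For infinite $X$ we take the norm closure, and $\A=\A_{\Z^2}$. Let $\tau$ be the normalized trace, $\M_X$ the weak closure of $\A_X$ in the GNS representation of $\tau$, and $\M=\M_{\Z^2}$.

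\textit{Invariant} means $G$-invariant, so invariant operators are even. Automorphisms and isomorphisms are understood to commute with $G$. Automorphisms of $\A$ preserve $\tau$ and extend to $\M$. Distances on $\Z^2$ are taken in the sup norm, $B(x,r)$ is the closed ball, and $O(r^{-\infty})$ means $\le C_p(1+r)^{-p}$ for every $p$.

\subsection{Bulk and edge Hamiltonians}

\begin{defn}[Drive]
An \textit{interaction} is a family $h=(h_Z)$ of invariant self-adjoint operators $h_Z\in\A_Z$, $Z$ finite, such that
\[
\norm h_p=\sup_x\sum_{Z\ni x}(1+\diam Z)^p\norm{h_Z}<\infty\qquad\text{for all }p.
\]
A \textit{drive} is a map $t\mapsto h(t)$ on $[0,1]$ that is piecewise continuous in these norms. Drives are topologized by the norms $\int_0^1\norm{h(t)}_p\,\dd t$.
\end{defn}

The period has been set to $1$. The \textit{propagator} $\alpha_t$ of a drive is the infinite-volume limit of $a\mapsto V(t)aV(t)^*$, where $\ii\partial_tV=\sum_Zh_Z(t)V$ and $V(0)=1$.

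\begin{defn}[Loop]
A drive is a \textit{loop} if $\alpha_1=\id$. Two loops are \textit{homotopic} if they are joined by a continuous path of loops.
\end{defn}

Loops are composed by running one after the other at double speed. For $\Gamma\subset\Z^2$ let $h^\Gamma$ consist of the terms with $Z\subset\Gamma$, and let $\alpha^\Gamma_t$ be its propagator.

\begin{defn}[Edge drive]
Let $\Gamma=\{x_1\ge0\}$. An \textit{edge drive} of $h$ is any drive $h'$ with
$\int_0^1\sum_{Z\ni x}\norm{h'_Z-h^\Gamma_Z}\,\dd t=O(|x_1|^{-\infty})$, uniformly in $x_2$.
\end{defn}

This allows for arbitrary boundary conditions, including strongly interacting ones.

\section{Bulk-edge correspondence}\label{sec:results}

\subsection{The case of a time-periodic propagator}

The index records which subsystem crosses a point of the edge during one period.

\begin{defn}
A \textit{factor} is a finite-dimensional $G$-algebra $P$ such that $P\gt Q\cong\A_K$ for some $G$-algebra $Q$ and finite $K$. Isomorphism classes of factors form a commutative monoid under $\gt$. Let $\K$ be its Grothendieck group, written multiplicatively. Let $\Ind:\K\to\mathbb R_+$ be the homomorphism with $\Ind[P]=(\dim P)^{1/2}$.
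\end{defn}

The distance between two subalgebras is the Hausdorff distance between their unit balls, and $\vee$ denotes the von Neumann algebra they generate. Let $R=\{x_2\ge0\}$, and let $\eps_1$ be a small absolute constant, fixed in Sect.\,\ref{sec:index}.

\begin{prop}[Edge index definition]\label{prop:index}
Let $h$ be a loop and $E$ the propagator at $t=1$ of an edge drive. There are a finite set $K$ and a factor $P\subset\A_K$ such that $E(\M_R)$ is within distance $\eps_1$ of $P\vee\M_{R\setminus K}$. The class
\[
\I(h)=[\A_{K\cap R}]\,/\,[P]\in\K
\]
does not depend on $K$, $P$ or the edge drive. It is multiplicative in $h$ and constant under homotopies.
\end{prop}

We call $\Ind(h)=\Ind\I(h)$ the \textit{chiral index}. The main result is the following.

\begin{thm}[Bulk-edge correspondence]\label{thm:main}
Two loops $h,h'$ are homotopic if and only if $\I(h)=\I(h')$. Every element of $\K$ is the index of a loop.
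\end{thm}

Thus every homotopy invariant of the bulk drive is a function of the edge index. Let $\mathbb Q_m\subset\mathbb Q_+$ be the group generated by the primes dividing $m$.

\begin{prop}[The groups of phases]\label{prop:values}
\leavevmode
\begin{enumerate}
\item[(a)] If $f=1$, then $\K\cong\mathbb Q_m\times H^2(G,U(1))$, the first component being $\Ind$.
\item[(b)] If $G=\{1,f\}$ with $f\neq1$, then $\Ind$ maps $\K$ isomorphically onto the group generated by $\mathbb Q_m$ and $\sqrt2$.
\end{enumerate}
\end{prop}

For example, the phases of a lattice of qubits form the group $\Z$.

\subsection{Comparison with independent electrons}

Consider $N$ electron modes per site. Let $H_{\rm B}(t)$ be a one-particle Hamiltonian on $\ell^2(\Z^2)\otimes\mathbb C^N$, with exponentially decaying kernel and piecewise continuous in the local norm of \cite{GT}. Assume that its propagator satisfies $U_{\rm B}(1)=1$. Let $U_{\rm E}$ be the propagator of its restriction to $x_1\ge0$, and $P_2$ the projection onto $R$. By \cite[Sect.\,3.1]{GT}, $U_{\rm E}(1)^*P_2U_{\rm E}(1)-P_2$ is trace class, and its trace is an integer equal to the bulk winding number $\I_{\rm B}$.

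\begin{cor}\label{cor:free}
The second quantization of $H_{\rm B}$ is a loop with chiral index $2^{\I_{\rm B}}$. Hence two such drives are homotopic among interacting loops if and only if they have the same $\I_{\rm B}$. Moreover every interacting loop of electrons is homotopic to a quadratic one, possibly with pairing terms.
\end{cor}

\subsection{The general case}

When $\alpha_1\ne\id$, the relative construction of \cite{RLBL,GT} undoes $\alpha_1$ by an effective Hamiltonian. Following \cite{Po}, the role of the gap is now played by many-body localization.

\begin{defn}[Localized drive]
A \textit{commuting family} consists of mutually commuting, invariant, self-adjoint $k_x\in\A$, $x\in\Z^2$, with $\sup_x\norm{k_x}<\infty$ and $\sup_x\dist(k_x,\A_{B(x,r)})=O(r^{-\infty})$. Writing each $k_x$ as a telescopic sum over balls gives an interaction $k$, with evolution $\kappa_t=\lim\Ad\prod_x\ee^{-\ii tk_x}$. A drive $h$ is \textit{localized} if $\alpha_1=\kappa_1$ for some commuting family. We then let $\Ind(h)$ be the chiral index of the loop that runs $h$ and then $-k$.
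\end{defn}

A \textit{localized deformation} is a continuous path of localized drives whose commuting families can be chosen with uniform bounds. These families need not vary continuously.

\begin{thm}\label{thm:mbl}
For localized drives the following holds.
\begin{enumerate}
\item[(a)] $\Ind(h)$ does not depend on $k$ and is constant along localized deformations.
\item[(b)] If $G$ is generated by $f$, two localized drives with the same chiral index are joined by a localized deformation.
\item[(c)] If $\Ind(h)\ne1$, no edge drive of $h$ is localized.
\end{enumerate}
\end{thm}

Statement (c) was predicted in \cite{Po}.

\begin{rem}[Scope]
Localization is a hypothesis here, and we make no claim about its stability in dimension two. Continuous and antiunitary symmetries are not treated. The homotopies we construct decay faster than any power, but not necessarily exponentially.
\end{rem}

\section{Properties of propagators}\label{sec:prop}

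\subsection{Locality and confinement}

Let $\W_x\subset\A_x$ be the group of homogeneous signed permutation matrices in the standard basis of $\hh$. It is finite and contains $-1$ and $U(G)$. It acts irreducibly, so it spans $\A_x$. Indeed, even diagonal signs separate the $f$-orbits of basis vectors, permutations permute these orbits transitively, and for $f\ne1$ two anticommuting Pauli matrices act on each orbit.

Let $\W_X$ be the group generated by the $\W_x$, $x\in X$. A mean over $\W_X$ is a weak limit, along an ultrafilter, of the uniform averages over the groups of finite subsets of $X$. It is invariant under translations and under $G$.

Let $\Pi_X$ be the $\tau$-preserving conditional expectation onto $\M_{X^c}$, so that $\Pi_X\Pi_Y=\Pi_{X\cup Y}$. For homogeneous $b$ we have $\Pi_Xb=\mean_{v\in\W_X}(-1)^{|v||b|}vbv^*$, whence
\begin{equation}\label{twirl}
\norm{b-\Pi_Xb}\le\sup_{v\in\W_X}\norm{[v,b]}\le\sum_{x\in X}\max_{v\in\W_x}\norm{[v,b]}.
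\end{equation}
For automorphisms $\alpha,\beta$ of $\A$ set
\begin{align*}
d_x(\alpha,\beta)&=\max_{v\in\W_x}\norm{\alpha(v)-\beta(v)},& d(\alpha,\beta)&=\sup_xd_x(\alpha,\beta),\\
c_\alpha(x,y)&=\max_{v\in\W_x,\,w\in\W_y}\norm{[\alpha(v),w]},& t_\alpha(r)&=\sup_x\max_{v\in\W_x}\dist\big(\alpha(v),\A_{B(x,r)}\big).
\end{align*}
The $d_x$ are invariant under left multiplication. We have $c_\alpha(x,y)=c_{\alpha^{-1}}(y,x)$ and $t_\alpha(r)\le d(\alpha,\id)$. Moreover, for $|x-y|>r\ge0$,
\begin{equation}\label{ct}
c_\alpha(x,y)\le2\min\big(t_\alpha(r),d_y(\alpha,\id)\big),\qquad t_\alpha(r)\le\sup_{x'}\sum_{|y'-x'|>r}c_\alpha(x',y').
\end{equation}
The operator $T=\mean_{v\in\W_X}\alpha(v)\beta(v)^*$ satisfies $\alpha(a)T=T\beta(a)$ for $a\in\M_X$, and $\norm{T-1}\le\sum_{x\in X}d_x(\alpha,\beta)$. Therefore
\begin{equation}\label{sum}
\norm{\alpha(a)-\beta(a)}\le2\norm a\sum_{x\in X}d_x(\alpha,\beta),\qquad a\in\M_X.
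\end{equation}
Approximating evolved operators by local ones now gives
\begin{align}
d_x(\alpha\gamma,\beta\gamma)&\le2t_\gamma(r)+4\sum_{y\in B(x,r)}d_y(\alpha,\beta),\label{right}\\
c_{\alpha\beta}(x,y)&\le C\big(t_\beta(r)+t_{\alpha^{-1}}(r)\big)\qquad(|x-y|>2r).\label{prod}
\end{align}

\begin{defn}
Let $\G$ be the set of automorphisms with $t_\alpha(r)=O(r^{-\infty})$. A subset is \textit{bounded} if this holds uniformly. A map from a compact space to $\G$ is \textit{continuous} if it is $d$-continuous with bounded range. An element $E\in\G$ is \textit{confined} if $d_x(E,\id)=O(|x_1|^{-\infty})$. A \textit{confined family} is a bounded set in which this holds uniformly.
\end{defn}

By (\ref{ct}, \ref{right}, \ref{prod}), $\G$ is a group. Products and inverses preserve bounded sets and are continuous on them. The confined elements form a normal subgroup.

\begin{lem}\label{lem:LR}
Let $h,h'$ range over a bounded set of drives. Their propagators form a bounded subset of $\G$, and for every $p$
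\[
d_x(\alpha_t,\alpha'_t)\le C_p\sum_y(1+|x-y|)^{-p}\int_0^1\sum_{Z\ni y}\norm{h_Z-h'_Z}\,\dd s.
\]
In particular $\alpha_t$ is jointly continuous in $h$ and $t$. If $h,h'$ have the same terms inside $B(x,r)$, then $d_x(\alpha_t,\alpha_t')=O(r^{-\infty})$. The same holds for the inverses.
\end{lem}

\begin{proof}
The Lieb-Robinson bound for even interactions \cite{NSY1,NSY2} states that for $p\ge3$
\[
c_{\alpha_t}(x,y)\le C_p\exp\Big(C_p\int_0^1\norm{h(s)}_p\,\dd s\Big)(1+|x-y|)^{-p}.
\]
By Duhamel's formula, $\norm{\alpha_t(v)-\alpha'_t(v)}\le\int_0^1\sum_Z\norm{[h_Z-h'_Z,\alpha_s(v)]}\,\dd s$. By \eqref{twirl} each commutator is at most $2\norm{h_Z-h_Z'}\sum_{y\in Z}c_{\alpha_s}(x,y)$. Inverses are propagators of reversed drives.
\end{proof}

\subsection{Generating automorphisms close to the identity}

A \textit{circuit} is a finite product of layers. A layer is conjugation by a product of invariant unitaries, the \textit{gates}, with disjoint supports of bounded diameter. An automorphism is \textit{decoupled} along a partition of $\Z^2$ if it preserves $\A_S$ for each cell $S$. A drive is decoupled if each $h_Z$ is a sum of elements of the algebras $\A_{Z\cap S}$.

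\begin{prop}\label{prop:log}
There are a set $\N\subset\G$ and a map $\Log$ from $\N$ to drives with these properties.
\begin{enumerate}
\item[(a)] In any bounded subset of $\G$, all elements close enough to $\id$ belong to $\N$.
\item[(b)] The propagator of $\Log\alpha$ at $t=1$ is $\alpha$, and $\Log\id=0$.
\item[(c)] On bounded sets $\Log$ is bounded and continuous.
\item[(d)] If $\alpha$ is decoupled along a partition, so is $\Log\alpha$. If $\alpha$ is the identity off a set $\Gamma$, the terms of $\Log\alpha$ lie in $\A_\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1.} Let $\beta\in\G$, $\eps=d(\beta,\id)$ and $r\in\mathbb N$, $r\ge1$. We construct a circuit $\gamma$ of range at most $27r$ with
\begin{equation}\label{newton}
d(\beta,\gamma)\le C_0r^4\big(\eps^2+t_\beta(r)\big).
\end{equation}
For finite $\Lambda$ let $T_\Lambda=\mean_{v\in\W_\Lambda}\beta(v)v^*$, and put $\eta_x=T_{\{x\}}-1$. The operator $\eta_x$ is invariant and $\norm{\eta_x}\le\eps$. It is a mean of terms $w-1$ with $w$ unitary, and $(w-1)+(w-1)^*=-(w-1)^*(w-1)$. Hence $\norm{\eta_x+\eta_x^*}\le\eps^2$. For $x\notin\Lambda$,
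\[
T_{\Lambda\cup\{x\}}=T_\Lambda+\mean_{v\in\W_\Lambda}\beta(v)\eta_xv^*=T_\Lambda+\Pi_\Lambda\eta_x+O(|\Lambda|\eps^2).
\]
Adding the sites in lexicographic order gives
\begin{equation}\label{expand}
T_\Lambda=1+\sum_{x\in\Lambda}\Pi_{\{x'\in\Lambda:\,x'<x\}}\eta_x+O(|\Lambda|^2\eps^2).
\end{equation}
Define
\[
\zeta_x=\Pi_{\{x':\,x'<x\}}\Pi_{B(x,r)^c}\,\eta_x,\qquad b_x=\tfrac\ii2(\zeta_x-\zeta_x^*)\in\A_{B(x,r)}.
\]
Then $b_x$ is invariant and self-adjoint, $\norm{b_x}\le\eps$, and $\zeta_x=-\ii b_x+O(\eps^2)$.

Let $v\in\W_y$ and $\Lambda=B(y,2r)$. From $\beta(v)T_\Lambda=T_\Lambda v$ we get
\[
\beta(v)-v=[T_\Lambda-1,v]-(\beta(v)-v)(T_\Lambda-1),
\]
and the last product is $O(r^2\eps^2)$. In \eqref{expand} replace each $\eta_x$ by $\Pi_{B(x,r)^c}\eta_x$, at a cost of at most $2t_\beta(r)$. The terms with $|x-y|\le r$ become $\zeta_x$, and the others commute with $v$. Hence
\[
\beta(v)=v-\ii\sum_x[b_x,v]+O\big(r^4\eps^2+r^2t_\beta(r)\big).
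\]
Tile the plane by squares $Q$ of side $r$ and put $b_Q=\sum_{x\in Q}b_x$. Colour the squares with nine colours so that squares of equal colour have disjoint $r$-neighbourhoods. Let $\gamma$ be the nine-layer circuit with gates $\ee^{-\ii b_Q}$. A bounded number of gates affects $v$, and $\norm{b_Q}\le r^2\eps$. By Taylor's formula $\gamma(v)=v-\ii\sum_x[b_x,v]+O(r^4\eps^2)$. This proves \eqref{newton}.

\textit{Step 2.} Fix an integer $r_0\ge2\cdot10^{10}C_0$, let $r_j=100^jr_0$, and set
\[
\N=\big\{\alpha\in\G:\ d(\alpha,\id)\le r_0^{-5},\ \ t_\alpha(r_j/2)\le r_j^{-10}\text{ for all }j\big\}.
\]
Property (a) follows from $t_\alpha\le d(\alpha,\id)$. For $\alpha\in\N$ put $\alpha^{(0)}=\alpha$ and $\alpha^{(j+1)}=\gamma_j^{-1}\alpha^{(j)}$, where $\gamma_j$ is the circuit of Step 1 for $\alpha^{(j)}$ and $r_j$. The circuits $\gamma_0,\dots,\gamma_{j-1}$ have total range less than $r_j/2$. So $t_{\alpha^{(j)}}(r_j)\le t_\alpha(r_j/2)$, and $\delta_j=d(\alpha^{(j)},\id)$ obeys
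\[
\delta_{j+1}\le C_0r_j^4\big(\delta_j^2+t_\alpha(r_j/2)\big).
\]
By induction $\delta_j\le r_j^{-5}$. Then $\delta_{j+1}\le C_0r_j^{-1}\delta_j+O(r_j^{-\infty})$, which improves any power bound by one. Thus $\delta_j=O(r_j^{-\infty})$, uniformly on bounded sets.

\textit{Step 3.} Let $\Log\alpha$ run the nine layers of $\gamma_j$ during the time interval $[2^{-j-1},2^{-j}]$. Each layer uses the terms $b_Q$, multiplied by a fixed rescaled bump function. On that interval the $p$-norm is at most $C_p2^jr_j^{p+2}\delta_j$, which tends to zero. So $\Log\alpha$ is a continuous drive. Its propagator $\beta_t$ satisfies $\beta_1=\gamma_0\cdots\gamma_{j-1}\beta_{2^{-j}}$, while $\alpha=\gamma_0\cdots\gamma_{j-1}\alpha^{(j)}$. Hence $d(\beta_1,\alpha)=d(\beta_{2^{-j}},\alpha^{(j)})\to0$, which is (b).

For fixed $j$ the $b_Q$ depend continuously on $\alpha$, uniformly in $Q$. Large $j$ contribute uniformly little. This is (c). Finally, in Step 1, $b_x\in\A_S$ if $x\in S$ and $\beta$ preserves $\A_S$, and $b_x=0$ if $\beta$ fixes $\A_x$. This gives (d) by induction on $j$.
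\end{proof}

Let $\widetilde\G$ be the group of continuous paths in $\G$ starting at $\id$, modulo homotopies with fixed endpoints, under the pointwise product. As for any topological group, the classes of closed paths form a central subgroup $\pi_1(\G)$, in which the product is also given by concatenation. For $\alpha\in\N$ let $\langle\alpha\rangle\in\widetilde\G$ be the class of the propagator of $\Log\alpha$.

\begin{lem}\label{lem:paths}
\leavevmode
\begin{enumerate}
\item[(a)] A closed path contained in $\N$ is trivial in $\pi_1(\G)$.
\item[(b)] Taking propagators identifies homotopy classes of loops with $\pi_1(\G)$. The class of a decoupled closed path contains a decoupled loop.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\rho$ be the path. For $s\in[0,1]$ follow $\rho$ up to time $s$ and return along the propagator of $\Log\rho_s$. These closed paths join the constant path to $\rho$.

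(b) Homotopic loops have homotopic propagators by Lem.\,\ref{lem:LR}. Conversely, let $\rho^s_t$ be a continuous family of closed paths. Subdivide $[0,1]$ at times $t_i$ so finely that $\rho^s_{t_{i+1}}(\rho^s_t)^{-1}\in\N$ for all $s$ and all $t\in[t_i,t_{i+1}]$. Let $\hat h^s$ run $\Log\big(\rho^s_{t_{i+1}}(\rho^s_{t_i})^{-1}\big)$ during $[t_i,t_{i+1}]$. This is a continuous family of loops, decoupled if $\rho^s$ is.

On each subinterval, now follow $\rho^s$ up to an intermediate time $t$, and run $\Log\big(\rho^s_{t_{i+1}}(\rho^s_t)^{-1}\big)$ in the remaining time. Letting $t$ go from $t_i$ to $t_{i+1}$ deforms the propagator of $\hat h^s$ into $\rho^s$. If $\rho^s$ is the propagator of a loop $h$, this is a homotopy of loops from $\hat h^s$ to $h$. Indeed, rescaling time preserves the norms on drives, and the $\Log$ part tends to zero as $t\to t_{i+1}$.
\end{proof}

\subsection{Stability of subalgebras}

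The next lemma is an equivariant form of results of Christensen \cite{Chr} and Kazhdan \cite{Kaz}. We include the averaging proof, \textit{cf.}\ \cite{BOT}.

\begin{lem}\label{lem:stab}
There are absolute constants $\eps_0,C$ with the following property. Let $\W\subset\M$ be a $G$-invariant group of unitaries, which is compact or an increasing union of finite $G$-invariant groups.
\begin{enumerate}
\item[(a)] Let $\pi$ be an equivariant homomorphism from $\W$ to the unitaries of $\M$, continuous in the compact case, with $\norm{\pi(v)-v}\le\eps\le1/2$ for all $v$. Then $\pi=\Ad u$ for an invariant unitary $u$ with $\norm{u-1}\le C\eps$.
\item[(b)] Let $\mathcal B\subset\M$ be a $G$-invariant von Neumann subalgebra with $\dist(v,\mathcal B)\le\eps\le\eps_0$ for all $v\in\W$. Then $u\W u^*\subset\mathcal B$ for an invariant unitary $u$ with $\norm{u-1}\le C\eps$.
\end{enumerate}
\end{lem}

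\begin{proof}
In the compact case means are Haar integrals.

(a) The operator $T=\mean_v\pi(v)v^*$ is invariant, $\norm{T-1}\le\eps$, and $\pi(v)T=Tv$. So $|T|$ commutes with $\W$, and we take $u=T|T|^{-1}$.

(b) Let $\phi(v)\in\mathcal B$ be the unitary polar part of the $\tau$-preserving conditional expectation of $v$. It is equivariant and $O(\eps)$-close to $v$. Its defect $\delta=\sup\norm{\phi(vw)-\phi(v)\phi(w)}$ is therefore $O(\eps)$. Put $a_v(w)=\phi(vw)\phi(w)^*$ and $\psi(v)=\mean_wa_v(w)$, so that $\norm{\psi(v)-\phi(v)}\le\delta$. Since $a_{vv'}(w)=a_v(v'w)a_{v'}(w)$,
\[
\psi(vv')-\psi(v)\psi(v')=\mean_w\big(a_v(v'w)-\psi(v)\big)\big(a_{v'}(w)-\psi(v')\big),
\]
which has norm at most $4\delta^2$. In the same way $\norm{1-\psi(v)^*\psi(v)}\le4\delta^2$. The polar part of $\psi$ is thus equivariant, $O(\delta)$-close to $\phi$, and has defect $O(\delta^2)$. Iterating, we obtain in the limit a homomorphism into $\mathcal B$ that is $O(\eps)$-close to the inclusion. Apply (a).
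\end{proof}

Given a partition $\Z^2=Y_1\sqcup\dots\sqcup Y_q$ with $q\le3$, an element $E\in\G$ and a finite set $K$, let
\[
\mu_E(K)=\sum c_E(x,y),
\]
the sum running over pairs $x,y$ in different parts with $y\notin K$.

\begin{lem}\label{lem:cut}
If $\mu_E(K)$ is below an absolute constant, there are an invariant unitary $u\in\M$ with $\norm{u-1}\le C\mu_E(K)$ and factors $P_i$ with $\A_K=P_1\gt\cdots\gt P_q$, such that
\[
u^*E(\M_{Y_i})u=P_i\vee\M_{Y_i\setminus K}\qquad(i=1,\dots,q).
\]
\end{lem}

\begin{proof}
Let $w\in\W_{Y_i\setminus K}$. By \eqref{twirl}, $E^{-1}(w)$ is within $\mu_E(K)$ of $\M_{Y_i}$. So Lem.\,\ref{lem:stab}(b) gives $u_i$ conjugating $\W_{Y_i\setminus K}$ into $E(\M_{Y_i})$. These algebras commute in the graded sense, so the maps $\Ad u_i$ combine to a homomorphism on $\W_{K^c}$. By Lem.\,\ref{lem:stab}(a) it equals $\Ad u$.

The algebra $\mathcal B_i=u^*E(\M_{Y_i})u$ contains $\M_{Y_i\setminus K}$. It graded-commutes with $\M_{Y_j\setminus K}$ for $j\ne i$, hence lies in $\M_{K\cup Y_i}$. Put $P_i=\mathcal B_i\cap\A_K$. Since $\Pi_{Y_i\setminus K}$ averages over unitaries of $\mathcal B_i$, it maps $\mathcal B_i$ into $P_i$.

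Suppose that $b\in\mathcal B_i$ is $\tau$-orthogonal to $P_i\vee\M_{Y_i\setminus K}$. For $w\in\W_{Y_i\setminus K}$, the element $\Pi_{Y_i\setminus K}(bw^*)$ of $P_i$ is orthogonal to $P_i$, so it vanishes. Thus $b$ is orthogonal to $\A_K\W_{Y_i\setminus K}$, and $b=0$. This proves $\mathcal B_i=P_i\vee\M_{Y_i\setminus K}$.

The $\mathcal B_i$ generate $\M$. Applying $\Pi_{K^c}$ shows that the $P_i$ generate $\A_K$. Since $\tau$ factorizes over them, $\A_K$ is their graded tensor product.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The edge index}\label{sec:index}

Call a set \textit{admissible} if it belongs to the Boolean algebra generated by the horizontal half-planes and the finite sets. Let $E$ be confined. If $x,y$ lie on opposite sides of the boundary of $R$, then $|y_2|\le|x-y|$. So \eqref{ct} gives $c_E(x,y)\le C_p(1+|y|)^{-p}(1+|x-y|)^{-p}$. For the partition $(R,R^c)$ it follows that
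\begin{equation}\label{mu}
\mu_E(B(0,\ell))=O(\ell^{-\infty}),
\end{equation}
uniformly in confined families. In the same way $\mu_E(K)\to0$ as $K\uparrow\Z^2$ for every partition into admissible sets.

Set $\eps_1=\eps_0/2$. For admissible $Y$, Lem.\,\ref{lem:cut} provides $K$ and a factor $P\subset\A_K$ with $E(\M_Y)$ within $\eps_1$ of $P\vee\M_{Y\setminus K}$. Define
\[
\I_Y(E)=[\A_{K\cap Y}]/[P],\qquad \I(E)=\I_R(E).
\]
This does not depend on the choices. Enlarging $K$ multiplies numerator and denominator by the same class. If $P,P'$ are two choices for the same $K$, applying $\Pi_{K^c}$ shows that each unitary of $P$ is within $\eps_0$ of $P'$, and conversely. By Lem.\,\ref{lem:stab}(b) each embeds in the other, so $P\cong P'$.

\begin{lem}\label{lem:index}
Let $E,E'$ be confined.
\begin{enumerate}
\item[(a)] $\I_Y(E)=\I(E)$ whenever $Y$ differs from some $\{x_2\ge a\}$ by a finite set.
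\item[(b)] $\I(E'E)=\I(E')\I(E)$.
\item[(c)] $\I$ is constant along continuous paths in a confined family.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Lem.\,\ref{lem:cut} with three parts gives $\I_{Y\sqcup Y'}=\I_Y\I_{Y'}$. If $Y$ is finite, then $P\cong\A_Y$ for $K\supset Y$, so $\I_Y=1$. If $Y$ is a row minus a large finite set, then $E(\M_Y)$ is close to $\M_Y$ by \eqref{sum}, so again $\I_Y=1$.

(b) Let $E(\M_R)$ be within $\eps_1/2$ of $P\vee\M_{R\setminus K}$. Apply Lem.\,\ref{lem:cut} to $E'$, the partition $(K,R\setminus K,R^c\setminus K)$ and a large $K'\supset K$. Then $u^*E'(P)u\subset P_1$, and $E'E(\M_R)$ is within $\eps_1$ of $u^*E'(P)u\vee P_2\vee\M_{R\setminus K'}$. Hence
\[
\I(E'E)=\frac{[\A_{K\cap R}]}{[P]}\,\frac{[\A_{K'\cap R\setminus K}]}{[P_2]}=\I(E)\,\I_{R\setminus K}(E').
\]

(c) Let $D=E_s^{-1}E_{s'}$. By dominated convergence $\mu_D(\emptyset)\to0$ as $s'\to s$. Lem.\,\ref{lem:cut} with $K=\emptyset$ then gives $\I(D)=1$.
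\end{proof}

\begin{proof}[\textbf{Proof of Prop.\,\ref{prop:index}}]
Compare the edge drive with $h$ for $x_1>0$ and with $0$ for $x_1<0$. By Lem.\,\ref{lem:LR}, $E$ is confined, and we have $\I(h)=\I(E)$. Linear interpolation between two edge drives yields a continuous path in a confined family. So does truncation of a homotopy of loops. Truncation also commutes with composition. The claims follow from Lem.\,\ref{lem:index}.
\end{proof}

\begin{rem}\label{rem:half}
For $\Gamma=\{x_1\ge a\}$ the drive $h^\Gamma$ is an edge drive, so $\I(\alpha_1^\Gamma)=\I(h)$. Linear interpolation between $h^\Gamma+h^{\Gamma^c}$ and $h$ joins $\alpha_1^\Gamma\alpha_1^{\Gamma^c}$ to $\id$ in a confined family. So $\I(\alpha_1^{\Gamma^c})=\I(h)^{-1}$.
\end{rem}

\subsection{Edges with trivial index}

An automorphism $\phi$ of $\A_Y$, with $Y$ finite, is of the form $\Ad w$. It satisfies $\phi(U_Y(g))=\chi(g)U_Y(g)$ for a character $\chi$ of $G$, which we call the \textit{charge} of $\phi$ or $w$. The charge is trivial exactly when $w$ is invariant. Multiplication by $\chi$ on $\ell^2(G)$ defines a homogeneous unitary $z_x^\chi\in\A_x$ of charge $\chi$. The products $z_x^\chi(z_y^\chi)^*$ are invariant.

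\begin{lem}\label{lem:circuit}
Let $\Gamma$ be $\{x_1\ge0\}$ or a vertical strip $\{0\le x_1<a\}$. Let $E$ be confined, equal to the identity off $\Gamma$, and $\I(E)=1$. For large $\ell$ there is a two-layer circuit $\gamma$ with
\[
d(\gamma,E)=O(\ell^{-\infty}),
\]
whose gates have diameter at most $4\ell$ and lie in $\Gamma\cap\{x_1\le\ell\}$. The estimate and the threshold for $\ell$ are uniform in confined families.
\end{lem}

\begin{proof}
Let $R_j=\{x_2\ge4\ell j\}$, $K_j=\Gamma\cap B((0,4\ell j),\ell)$, and $Y_j=\Gamma\cap\{x_1\le\ell\}\cap(R_j\setminus R_{j+1})$. Apply Lem.\,\ref{lem:cut} to $(R_j,R_j^c)$ and the set $K=\Gamma\cap B((0,4\ell j),\ell-1)$. Sites off $\Gamma$ do not contribute to $\mu_E$, so $\norm{u-1}=O(\ell^{-\infty})$ by \eqref{mu}.

By Lem.\,\ref{lem:index}(a) the two factors have the classes of $\A_{K\cap R_j}$ and $\A_{K\setminus R_j}$. Enlarging $K$ to $K_j$ adds sites on both sides of the cut. By Lem.\,\ref{lem:cancel} the enlarged factors are then isomorphic to $\A_{K_j\cap R_j}$ and $\A_{K_j\setminus R_j}$. These isomorphisms combine to an automorphism $\Ad v_j$ of $\A_{K_j}$. Multiplying $v_j$ on the right by some $z_x^\chi$, $x\in K_j$, makes it invariant and does not change the images of the two halves.

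Put $E'=\big(\prod_j\Ad v_j^*\big)E$. For $i\ne j$, $\Ad v_i$ preserves $\M_{R_j}$ and $\M_{R_j^c}$. So $E'$ maps each of these two algebras to within $O(\ell^{-\infty})$ of itself. Moreover $d_x(E',\id)=d_x(E,\id)$ for the sites $x$ of $R_j\setminus R_{j+1}$ outside $Y_j$, and these numbers sum to $O(\ell^{-\infty})$. By \eqref{twirl}, every element of $E'(\W_{Y_j})$ is thus within $O(\ell^{-\infty})$ of $\A_{Y_j}$. By Lem.\,\ref{lem:stab}(b), $E'$ is $O(\ell^{-\infty})$-close on $\A_{Y_j}$ to an automorphism $\phi_j$ of $\A_{Y_j}$.

It remains to remove the charges. Multiply $v_j$ on the right by $z_x^\chi(z_y^\chi)^*$ with $x\in K_j\cap Y_j$ and $y\in K_j\cap Y_{j-1}$. This multiplies the charges of $\phi_{j-1}$ and $\phi_j$ by $\chi$ and $\chi^{-1}$, and affects no other $\phi_i$. Use $v_1,v_2,\dots$ in turn to neutralize $\phi_0,\phi_1,\dots$, and $v_{-1},v_{-2},\dots$ to neutralize $\phi_{-1},\phi_{-2},\dots$. Then $\phi_j=\Ad w_j$ with $w_j$ invariant. Take $\gamma=\prod_j\Ad v_j\circ\prod_j\Ad w_j$.
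\end{proof}

\subsection{Contracting a loop with trivial index}

The following proposition lowers the dimension by one. It will be used twice.

\begin{prop}\label{prop:slice}
Let $h$ be a loop decoupled along a partition $\mathcal P$, possibly trivial, and let $i\in\{1,2\}$. Suppose that for all large $\ell$ and all half-planes $\Gamma=\{x_i\ge a\}$ or $\{x_i<a\}$ there is a circuit $\gamma_\Gamma$ with at most two layers such that, uniformly in $\Gamma$,
\begin{enumerate}
\item[(i)] $d(\gamma_\Gamma,\alpha_1^\Gamma)=O(\ell^{-\infty})$;
\item[(ii)] each gate has diameter $O(\ell)$, lies in $\Gamma$ within distance $O(\ell)$ of its boundary, and lies in one cell of $\mathcal P$.
\end{enumerate}
Then the class of $h$ is a product of three classes of loops. Each of these loops is decoupled along $\mathcal P$ and along a partition into strips of equal width orthogonal to direction $i$.
\end{prop}

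\begin{proof}
Write each gate as $\ee^{-\ii b}$ with $b$ invariant and $\norm b\le\pi$. Replacing $b$ by $tb$ gives a path $\gamma_\Gamma(t)$ of circuits of range $O(\ell)$. Let $L=\ell^2$, and define three unions of strips by
\[
S_1:\ x_i\in[0,3L)+4L\Z,\qquad S_3:\ x_i\in[2L,5L)+4L\Z,\qquad S_2=S_1\cap S_3.
\]
Let $S$ be one of these sets, a half-plane as above, or the whole plane. Let $\beta^S_t$ be the propagator of the terms of $h$ contained in a single component of $S$. Let $\gamma^S(t)$ be the product of the $\gamma_\Gamma(t)$ over the boundary lines of $S$, with $\Gamma$ on the side of $S$. Put
\[
\lambda^S_t=\gamma^S(t)^{-1}\beta^S_t,\qquad\lambda^a=\lambda^{S_a},\qquad e_a=\lambda^a_1,\qquad\rho_t=\alpha_t^{-1}\lambda^1_t(\lambda^2_t)^{-1}\lambda^3_t.
\]
Each path $\lambda^a$ is decoupled along $\mathcal P$ and along strips of width $4L$. We claim that, uniformly in $t$,
\begin{equation}\label{small}
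d(e_a,\id)=O(\ell^{-\infty}),\qquad d(\rho_t,\id)=O(\ell^{-\infty}).
\end{equation}

Fix a site $x$. Among the lines $x_i\in L\Z$, only the nearest one can be at distance less than $L/2-1$ from $x$. Within that distance each $S_a$ agrees with a half-plane bounded by that line, or with the plane. According to whether the line is at $0,L,2L$ or $3L$ modulo $4L$, the triple $(S_1,S_2,S_3)$ is replaced by
\[
(\Gamma,\Gamma,\Z^2),\qquad(\Z^2,\Gamma,\Gamma),\qquad(\Z^2,\Gamma,\Gamma),\qquad(\Gamma,\Gamma,\Z^2)
\]
for a suitable $\Gamma$. Every propagator and circuit involved enlarges supports by $O(\ell)$, up to errors $O(\ell^{-\infty})$. By Lem.\,\ref{lem:LR} and \eqref{sum}, the replacement changes its action on $\A_{B(x,L/4)}$ by $O(\ell^{-\infty})$. So it suffices to check \eqref{small} at $x$ after the replacement. Then $\lambda^1(\lambda^2)^{-1}\lambda^3=\lambda^{\Z^2}=\alpha$ exactly. Also $\lambda_1^{\Z^2}=\id$, and $d(\lambda_1^\Gamma,\id)=O(\ell^{-\infty})$ by (i). This proves the claim.

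The $e_a$ and $\rho_t$, for all large $\ell$, form a bounded set. Indeed their tails are $O(r^{-\infty})$ for $r\le\ell^2$ by \eqref{small}. For $r\ge\ell^2$ the circuits have range $O(\sqrt r)$, and the bound follows from Lem.\,\ref{lem:LR}, \eqref{ct} and \eqref{prod}. Hence $e_a\in\N$ for large $\ell$.

The class $\omega_a=[\lambda^a]\langle e_a\rangle^{-1}$ belongs to $\pi_1(\G)$. By Prop.\,\ref{prop:log}(d) and Lem.\,\ref{lem:paths}(b) it contains a loop decoupled as required. Since $\pi_1(\G)$ is central,
\[
[\alpha]=\omega_1\omega_2^{-1}\omega_3\cdot\langle e_1\rangle\langle e_2\rangle^{-1}\langle e_3\rangle[\rho]^{-1}.
\]
The product of the last four factors is represented by a closed path. By \eqref{small} and Prop.\,\ref{prop:log}(c), this path tends uniformly to $\id$ within a bounded set as $\ell\to\infty$. For large $\ell$ it lies in $\N$ and is trivial by Lem.\,\ref{lem:paths}(a).
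\end{proof}

\begin{lem}\label{lem:rect}
A closed path decoupled along a grid of congruent rectangles is trivial in $\pi_1(\G)$.
\end{lem}

\begin{proof}
Let $X$ be a rectangle, $\hh_X=\hh^{\otimes X}$ and $D=\dim\hh_X$. The invariant unitaries of $\A_X$ form a product of unitary groups, one for each irreducible representation of $G$. Its fundamental group is the representation ring of $G$: for an invariant projection $q$, the class of $t\mapsto\ee^{2\pi\ii tq}$ is that of the range of $q$. Let $X'$ be a neighbouring rectangle. Since $\hh_{X'}$ is a multiple of the regular representation, the inclusion $\A_X\subset\A_{X\cup X'}$ sends a class of dimension $\nu$ to $\nu[\hh_X]$. The scalar path $\ee^{2\pi\ii t}$ in $\A_{X\cup X'}$ has class $D[\hh_X]$.

We treat all rows of the grid simultaneously. Let $X_j$ be the rectangles of a row. On $X_j$ the given path lifts to a closed path $\lambda_j$ of invariant unitaries, because the charge is continuous and a final phase can be absorbed. Let $\nu_j$ be the dimension of its class. Choose $a_j\in\{0,\dots,D-1\}$ with $a_j\equiv a_{j-1}+\nu_j\bmod D$. Put $\xi_j(t)=\exp(2\pi\ii t\,a_{j-1}q_j)$, where $q_j\in\A_{X_j}$ is an invariant projection of rank one. With superscripts denoting products over even or odd $j$, in the abelian group $\pi_1(\G)$,
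\begin{equation}\label{swindle}
[\lambda]=\big([\lambda^{\rm ev}][\xi^{\rm ev}][\xi^{\rm odd}]^{-1}\big)\big([\lambda^{\rm odd}][\xi^{\rm odd}][\xi^{\rm ev}]^{-1}\big).
\end{equation}
Each bracket is a product of the paths $\lambda_j\xi_j\xi_{j+1}^{-1}$ on disjoint pairs $X_j\cup X_{j+1}$. Such a path has class $(\nu_j+a_{j-1}-a_j)[\hh_X]$, a multiple of the scalar class. So it is contractible in the compact Lie group of invariant unitaries of $\A_{X\cup X'}$ modulo phases.

By \eqref{sum} these paths are equicontinuous in that group. By the Arzel\`a-Ascoli theorem, each is within half the injectivity radius of one of finitely many of them. Geodesic interpolation, followed by one of finitely many fixed contractions, contracts them equicontinuously. Hence both brackets are trivial.
\end{proof}

\begin{lem}\label{lem:strip}
A loop decoupled along vertical strips $S_j$ of equal width is trivial in $\pi_1(\G)$.
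\end{lem}

\begin{proof}
Let $\Gamma$ be a horizontal half-plane, $E=\alpha_1^\Gamma$, and $S$ one of the strips. Let $Y$ be the part of $S\cap\Gamma$ within distance $\ell$ of the boundary of $\Gamma$. By Lem.\,\ref{lem:LR}, $\sum_{x\in S\setminus Y}d_x(E,\id)=O(\ell^{-\infty})$, uniformly in $S$ and $\Gamma$. By \eqref{twirl} and Lem.\,\ref{lem:stab}(b), $E$ is $O(\ell^{-\infty})$-close on $\A_Y$ to an automorphism $\phi$ of $\A_Y$. It follows that
\[
\chi_S(g)=\lim_{K\uparrow S}E(U_K(g))\,U_K(g)^*
\]
exists and, characters being a finite set, equals the charge of $\phi$ for large $\ell$. This character is multiplicative in $E$ and under unions of strips. The limit is uniform along the interpolations of Rem.\,\ref{rem:half}, taken now in direction 2, so $\chi_S$ is constant along them. Thus it is the same for all $\Gamma=\{x_2\ge a\}$, and the inverse for their complements. We call the former value the charge of the loop on $S$.

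Suppose first that all charges are trivial. Then $\phi=\Ad w$ with $w$ invariant, and these gates form a one-layer circuit satisfying the hypotheses of Prop.\,\ref{prop:slice} with $i=2$. The three resulting loops are decoupled along grids of rectangles, and Lem.\,\ref{lem:rect} applies.

In general let $\chi_j$ be the charge on $S_j$. For any character $\psi$ there is a loop of charge $\psi$ on a single column: apply the gates $z^\psi_x(z^\psi_{x+(0,1)})^*$ first for even $x_2$ and then for odd $x_2$. On each site the two gates cancel, except on the lowest site after truncation. Choose characters with $\psi_j=\psi_{j-1}\chi_j$, and let $\xi_j$ be such a loop of charge $\psi_{j-1}$ in $S_j$. Let $\lambda^{\rm ev},\lambda^{\rm odd}$ be the restrictions of the given loop to the even and the odd strips. Then \eqref{swindle} holds. Each bracket is decoupled along double strips $S_j\cup S_{j+1}$, with charges $\chi_j\psi_{j-1}\psi_j^{-1}=1$. So each is trivial by the first case.
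\end{proof}

\begin{proof}[\textbf{Proof of Thm.\,\ref{thm:main}}]
By Prop.\,\ref{prop:index} and Lem.\,\ref{lem:paths}(b), $\I$ is a homomorphism from $\pi_1(\G)$ to $\K$. We must show that it is bijective.

\textit{Injectivity.} Let $\I(h)=1$. By Rem.\,\ref{rem:half}, $\I(\alpha_1^\Gamma)=1$ for every vertical half-plane $\Gamma$. After translating the boundary of $\Gamma$ to $x_1=0$, and reflecting $x_1$ if necessary, these automorphisms form a confined family by Lem.\,\ref{lem:LR}. So Lem.\,\ref{lem:circuit} provides the circuits required in Prop.\,\ref{prop:slice}, with $i=1$ and trivial $\mathcal P$. The three resulting loops are trivial by Lem.\,\ref{lem:strip}.

\textit{Surjectivity.} We use counter-propagating shifts, as in \cite{Po}. Let $P\gt Q\cong\A_K$, where we may take $K$ to be a square with lower left corner at the origin. Tile the plane by translates of $K$. Let $\sigma_j$ move each copy of $P$ in the $j$-th column of squares one square up, and fix everything else. Then $\sigma_0(\M_R)=Q\vee\M_{R\setminus K}$, so $\I(\sigma_0)=[P]$, and likewise for $\sigma_1$.

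Hence $E=\sigma_0\sigma_1^{-1}$ has trivial index. Let $\gamma$ be the circuit of Lem.\,\ref{lem:circuit} in the strip formed by columns $0$ and $1$. As $\ell\to\infty$, $\gamma^{-1}E$ tends to $\id$ within a bounded set, since it has range $O(\ell)$. By Prop.\,\ref{prop:log}, $E$ is therefore generated by a drive whose terms lie in that strip. Run translates of this drive on the pairs of columns $(2j,2j+1)$, and then on the pairs $(2j+1,2j+2)$. The result is a loop whose truncation to $x_1\ge0$ ends at $\sigma_0$. Its index is $[P]$, and such classes generate $\K$.
\end{proof}

\subsection{Independent electrons}

\begin{proof}[\textbf{Proof of Cor.\,\ref{cor:free}}]
Extend $V=U_{\rm E}(1)$ by the identity to the left half-plane and let $q=VP_2V^*$. Then $E(\M_R)$ is generated by the creation operators of the range of $q$, and $\Tr(q-P_2)=-\I_{\rm B}$.

Let $1_K$ project onto a large finite set $K$. The operator $P_2+1_K(q-P_2)1_K$ is close to $q$ in trace norm, and so is its spectral projection $q'$ above $1/2$. This projection commutes with $1_K$ and equals $P_2$ off $K$. So $\Tr(q'-P_2)$ is an integer close to $-\I_{\rm B}$, hence equal to it. We have $q'=\ee^{\ii b}q\ee^{-\ii b}$ with $b$ self-adjoint and small in trace norm. The second quantization of $b$ has norm at most $\norm b_1$. Thus $E(\M_R)$ is close to $P\vee\M_{R\setminus K}$, where $P$ is the CAR algebra of the range of $1_Kq'$. Its dimension is $4^{N|K\cap R|-\I_{\rm B}}$, so the chiral index is $2^{\I_{\rm B}}$. The second statement follows from Thm.\,\ref{thm:main} and Prop.\,\ref{prop:values}(b).

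Since $m=2^N$, the group $\K$ is generated by the element with $\Ind=\sqrt2$. It remains to realize this value by a quadratic loop, \textit{cf.}\ \cite{FPPV}. Pick a Majorana operator $\xi_x$ at each site. Let $g(x,y)$ be the quadratic gate with $\xi_x\mapsto\xi_y$ and $\xi_y\mapsto-\xi_x$. Apply all $g((0,a),(1,a))$ and then all $g((1,a),(0,a+1))$, $a\in\Z$. This shifts the Majoranas of column $0$ up and those of column $1$ down, without signs. The construction in the proof of surjectivity now gives a quadratic loop with chiral index $\sqrt2$.
\end{proof}

\subsection{General case}

The evolution of a commuting family satisfies
\begin{equation}\label{slow}
t_{\kappa_t}(r)\le|t|\,O(r^{-\infty}).
\end{equation}
Indeed, for $v\in\W_x$, commutativity allows us to drop the $k_y$ with $|y-x|>r/2$ at a cost $|t|\sum_y\norm{[k_y,v]}$. The sum of the remaining $k_y$ is within $O(r^{-\infty})$ of $\A_{B(x,r)}$. The next lemma exploits the fact that the index grows linearly with the number of periods, whereas the range in \eqref{slow} grows more slowly than any power. We write $\Ind E$ for $\Ind\I(E)$.

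\begin{lem}\label{lem:mbl}
Let $s\mapsto\beta_s\in\G$ be continuous on $[0,1]$. Let $\sigma_s$ be the time-one evolutions of commuting families with uniform bounds. If the $E_s=\sigma_s^{-1}\beta_s$ form a confined family, then $\Ind E_s$ is constant.
\end{lem}

\begin{proof}
Fix $M\in\mathbb N$. The automorphism $\sigma_s^{-M}\beta_s^M$ is a product of $M$ conjugates of $E_s$ by powers of $\sigma_s$. These powers are connected to $\id$, so by Lem.\,\ref{lem:index}(c) the conjugates have the index of $E_s$. Therefore
\[
D=\sigma_s^{-M}\beta_s^M\beta_{s'}^{-M}\sigma_{s'}^M\qquad\text{satisfies}\qquad\Ind D=(\Ind E_s/\Ind E_{s'})^M.
\]
Let $s'\to s$. Then $d(D,D')\to0$ for $D'=\sigma_s^{-M}\sigma_{s'}^M$, by \eqref{right}. By \eqref{prod} and \eqref{slow}, $c_{D'}(x,y)\le M\,O(|x-y|^{-\infty})$. Telescoping, and using \eqref{right} with $r=|y_1|/2$,
\[
d_y(\beta_s^M,\sigma_s^M)\le\sum_{j<M}d_y(\beta_s\sigma_s^j,\sigma_s\sigma_s^j)\le M^2O(|y_1|^{-\infty}),
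\]
and likewise for $s'$. Hence $d_y(D',\id)\le M^2O(|y_1|^{-\infty})+o(1)$. All implied constants are independent of $M$.

For fixed $M$ the $D$ form a confined family. So dominated convergence and the argument for \eqref{mu} give
\[
\limsup_{s'\to s}\mu_D(B(0,\ell))\le M^2O(\ell^{-\infty}).
\]
Take $\ell=M^{1/4}$ with $M$ large. For $s'$ near $s$, $\I(D)$ can then be computed with $K=B(0,\ell)$, so $|\log\Ind D|\le|K|\log m=O(M^{1/2})$. Thus
\[
\limsup_{s'\to s}|\log\Ind E_s-\log\Ind E_{s'}|=O(M^{-1/2}).
\]
As $M$ is arbitrary, $\Ind E_s$ is continuous. It takes countably many values, so it is constant.
\end{proof}

\begin{proof}[\textbf{Proof of Thm.\,\ref{thm:mbl}}]
Let $\beta$ be the propagator at $t=1$ of an edge drive of $h$, and $\sigma$ the time-one evolution of the subfamily $(k_x)_{x_1\ge0}$. This subfamily defines an edge drive of $k$. So $\Ind(h)=\Ind(\sigma^{-1}\beta)$ by Prop.\,\ref{prop:index}.

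(a) Apply Lem.\,\ref{lem:mbl} with $\beta_s$ constant and $\sigma_s$ taking two values. Then apply it to the truncations of a localized deformation, which give a confined family by Lem.\,\ref{lem:LR}.

(b) Reparametrize $h$ so that it runs during the first half of the period, and run $-2sk$ during the second half. The propagator at $t=1$ is $\kappa_{1-s}$. For $0\le s\le1$ this is a localized deformation of $h$ into a loop with the same chiral index. By Prop.\,\ref{prop:values}, $\Ind$ is injective on $\K$. So Thm.\,\ref{thm:main} applies.

(c) If the edge drive is localized, then $\beta$ is itself the time-one evolution of a commuting family. Lem.\,\ref{lem:mbl}, with $\sigma_s$ taking the values $\sigma$ and $\beta$, gives $\Ind(h)=\Ind\id=1$.
\end{proof}

\appendix

\section{Some algebra of factors}\label{app}

The grading of $\A_X$ is implemented by the invariant unitary $U_X(f)$. For any $G$-algebra $P$, the map $a\mapsto a\,U_X(f)^{|a|}$ on homogeneous $a\in P$ therefore identifies $P\gt\A_X$ with the ordinary tensor product $P\otimes\A_X$, as $G$-algebras. In particular $\A_X\cong\End\hh^{\otimes X}$.

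\begin{lem}\label{lem:cancel}
For a factor $P$ and a finite set $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $[P]=[\A_X]$ in $\K$.
\item[(ii)] $P\cong\End V$ for a linear representation $V$ of $G$ of dimension $m^{|X|}$.
\item[(iii)] $P\gt\A_Y\cong\A_X\gt\A_Y$ for every non-empty finite $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) holds, then $P\gt Q\cong\A_X\gt Q$ for some factor $Q$. Tensoring with a complement of $Q$ gives $P\otimes\A_K\cong\A_X\otimes\A_K$ for some $K$. So $P$ is a full matrix algebra of the right size, and the projective representation implementing the action of $G$ has trivial class. This is (ii). If (ii) holds, $V\otimes\hh^{\otimes Y}$ and $\hh^{\otimes X}\otimes\hh^{\otimes Y}$ are multiples of the regular representation of equal dimension, which gives (iii). Clearly (iii) implies (i).
\end{proof}

\begin{proof}[\textbf{Proof of Prop.\,\ref{prop:values}}]
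Every element of $\K$ has the form $[P]/[\A_X]$, and $\dim P$ divides a power of $m^2$. The representation $\hh\otimes\hh$ is isomorphic to $\hh\otimes\mathbb C^m$ with trivial action on $\mathbb C^m$. So for each prime $p$ dividing $m$, the algebra of $p\times p$ matrices with trivial action is a factor, with $\Ind=p$.

(a) A factor is simple, so it equals $\End V$ for a projective representation $V$ with some class $\omega\in H^2(G,U(1))$. The map $[P]\mapsto(\dim V,\omega)$ defines a homomorphism to $\mathbb Q_m\times H^2(G,U(1))$. It is injective by Lem.\,\ref{lem:cancel}. Let $V_\omega$ be the regular representation twisted by $\omega$. Then $V_\omega\otimes V_{\omega^{-1}}$ is a linear representation with the character of $\ell^2(G)\otimes\ell^2(G)$. So $\End V_\omega$ is a factor, with image $(|G|,\omega)$. Together with the images $(p,1)$ this proves surjectivity.

(b) A factor is graded simple. So it is a matrix algebra, or a sum of two matrix algebras of equal size exchanged by $f$. Its dimension is $D^2$ or $2D^2$, with $D$ dividing a power of $m$. If $\Ind[P]=\Ind[\A_X]$, we are in the first case. Projective representations of $\Z_2$ are linear, so $[P]=[\A_X]$ by Lem.\,\ref{lem:cancel}. Finally, one Majorana operator generates a factor with $\Ind=\sqrt2$.
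\end{proof}

\end{document}
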